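# The Polymer Expansion of LDPC Codes Is Exact Down to the MAP Threshold. Finite-Length Scaling and the Error Exponent at Large Fixed Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random regular low-density parity-check codes with fixed, sufficiently large degrees, used over binary symmetric memoryless channels with bounded log-likelihood ratios. At every noise level above the MAP threshold, a convergent polymer expansion gives the partition function of a typical instance with exponentially small relative error. The ratio of the true and Bethe partition functions is an explicit product over cycles, up to a factor $1+O(1/n)$. The same expansion determines the performance of optimal decoding. We prove a Gaussian scaling law for the block error probability, with a dispersion computed by density evolution. We also find the exact error exponent of a typical code at every noise level below the threshold, and show that Gallager's lower bound on the minimum distance is tight. The main new ingredient is a proof that the large polymers cancel once the contribution of the transmitted word is removed.

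## I. Introduction

The performance of a low-density parity-check (LDPC) code under maximum a posteriori (MAP) decoding is governed by the partition function $Z$ of a random graphical model. The mean of $\ln Z$ is the conditional entropy and locates the threshold. Its fluctuations shape the waterfall, and its large deviations give the error exponent. The Bethe approximation makes predictions for all three.

Macris and Vuffray [1] proposed to control this approximation on single instances by a polymer expansion of the loop sum of Chertkov and Chernyak [2]. They showed that the Bethe free energy per bit is asymptotically exact for odd variable degree and a very noisy binary symmetric channel (BSC). They expected this to persist down to the MAP threshold, and they identified sign cancellations among large polymers as an obstacle to extending their method.

The objective of this paper is to carry the expansion down to the threshold and across it, precisely enough to read off the error probability. For a typical regular code we obtain the following.

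1. Above the threshold, the polymer expansion gives $Z$ up to a factor $1+O(e^{-cn})$. The Bethe formula for $\ln Z$ is off by $O(1)$, and we identify the correction.
2. Around the threshold, the block error probability follows a Gaussian scaling law with an explicit dispersion.
3. Below the threshold, the error exponent is determined at every noise level. So is the relative minimum distance.

The log-likelihood ratios must be bounded, as they are for the BSC and for quantized Gaussian channels. The degrees must exceed a constant that depends on this bound and on the rate. We do not cover small degrees such as $(3,6)$. The degrees do stay fixed as the block length grows, so the threshold is strictly below the Shannon limit. A comparison with random linear codes then loses an exponential factor and gives none of the three statements.

Our polymers are connected sets of checks. The small ones define a probability law $Q$ on syndromes. We show that *distinct* noise vectors share a syndrome as often as $Q$ predicts, even when the count is weighted by any low-degree function. The proof is a second moment over the graph, in which large polymers cancel under exchanges of edges. The estimate holds for all low-degree functions at once, so the weight may depend on the graph. Taking it to be a power of $Q$ yields the theorems.

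Let us comment on related work. At leading order, the replica formula for the average conditional entropy is a lower bound [3], and it is exact for a large class of ensembles with even check degree [4]. Gaussian scaling is classical for unstructured codes [5], and second-order achievability is known for LDPC codes whose degrees grow with the length [6]. At fixed degrees, a scaling law was proved for iterative decoding on the erasure channel and conjectured for general channels [7]. Our law is the counterpart for optimal decoding. The bounds on the error exponent in [8]–[10] approach the random-code exponents as the degrees tend to infinity. Values at finite degree were predicted by the replica and cavity methods [11], [12]. Second-moment bounds on the weight spectrum, valid with a degree-dependent confidence, appear in [10], [13]. Cycle corrections and counting algorithms are known throughout the replica symmetric phase of models with homogeneous messages [14], [15], whereas here the messages depend on the noise. To our knowledge, neither the dispersion nor the full error exponent was known for any LDPC ensemble of fixed degrees on the BSC.

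We borrow three classical devices: the $\chi^2$ argument of the leftover hash lemma [16], threshold bounds on the information density [5], and Gallager's tilting [8].

Section II gives the definitions and Section III the results. Section IV treats the small polymers and Section V the large ones. The proofs are completed in Section VI, and limitations are discussed in Section VII. Two appendices contain the counting estimates.

## II. Preliminaries

### A. Factor Graphs

Fix $R_0\in(0,\frac12)$. We consider degrees $(l,r)$ with design rate $1-l/r\in[R_0,1-R_0]$. The Tanner graph $\Gamma$ has $n$ variable nodes with $l$ sockets each and $m=nl/r$ check nodes with $r$ sockets each. The sockets are matched uniformly at random. The graph is simple with probability bounded away from zero, so statements that hold with high probability (w.h.p.) also hold for simple graphs. Put $\bar H=(l/r)\ln2$, so that $2^m=e^{n\bar H}$.

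For a set $A$ of checks, let $\Gamma_A$ consist of these checks, their edges and the adjacent variables. We call $A$ *connected* if $\Gamma_A$ is. Let $\mathrm{odd}(A)$ be the set of variables of odd degree in $\Gamma_A$. For any vector $x$ write $x[A]=\prod_{i\in\mathrm{odd}(A)}x_i$.

Words are vectors in $\{\pm1\}^n$. They are multiplied componentwise, and their weight is the number of minus signs. The code $\mathcal C$ consists of the words with $x[\{a\}]=1$ for every check $a$. Thus
$$\mathbb 1(x\in\mathcal C)=2^{-m}\sum_Ax[A].\tag1$$

Let $N_d$ be the number of codewords of weight $d$, and let $h_2$ be the binary entropy in nats. Define
$$g_\pm(u_1,\dots,u_k)=\tfrac12\Big(\prod_j(1+u_j)\pm\prod_j(1-u_j)\Big),$$
$$w(\delta)=\frac lr\inf_{u>0}\ln\frac{g_+(u,\dots,u)}{u^{r\delta}}-(l-1)h_2(\delta),$$
where $g_+$ has $r$ arguments in the second line. We use the following classical facts for $3\le l<r$ [8], [17], [18]:
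$$\mathbb E_\Gamma N_d\le(nl+1)e^{nw(d/n)},\qquad w(\delta)\le h_2(\delta)+\frac lr\ln\frac{1+(1-2\delta)^r}2 .\tag2$$
Moreover $w\le w(\frac12)$. On $(0,\frac12]$ the function $w$ is continuous and has a single zero $\delta_{\min}$, where it passes from negative to positive.

### B. Transmission with LDPC Codes

We may assume that the all-plus word $\mathbf 1$ is sent. A symmetric channel $W$ is described by the law of its half-log-likelihood ratio $h$. Write
$$\tau=\tanh h=t\sigma,\qquad t\ge0,\quad\sigma=\pm1,$$
with $\sigma$ a fair sign when $h=0$. Symmetry means $\mathbb E[\sigma\mid t]=t$. Let $\mathcal W_L$ be the class of symmetric channels with $|h|\le L$. The entropy and the Bhattacharyya parameter of $W$ are
$$H(W)=\mathbb E\ln(1+e^{-2h}),\qquad\beta=\mathbb Ee^{-h}.$$

We normalize the partition function so that the transmitted word contributes one:
$$Z=\sum_{x\in\mathcal C}\prod_ie^{h_i(x_i-1)}=2^{-m}\prod_i(1+e^{-2h_i})\sum_A\tau[A].\tag3$$
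Its average over the noise is the conditional entropy. We write $P_e$ for the block error probability of the given code under MAP decoding, with ties broken uniformly.

### C. The Bethe Approximation

The belief propagation (BP) equations are
$$u_{i\to a}=e^{-2h_i}\prod_{a'\in\partial i\setminus a}\hat u_{a'\to i},\qquad\hat u_{a\to i}=\frac{g_-}{g_+}\big((u_{j\to a})_{j\in\partial a\setminus i}\big),$$
where parallel edges carry separate messages. We use the fixed point reached from $\hat u=1$. The Bethe free energy $\ln Z^{\rm Bethe}$ is the sum of $F_v$ over variables, plus the sum of $F_c$ over checks, minus the sum of $F_e$ over edges, where
$$F_v=\ln(1+e^{-2h}\hat u_1\cdots\hat u_l),\qquad F_c=\ln g_+(u_1,\dots,u_r),\qquad F_e=\ln(1+u\hat u)$$
are evaluated on the incoming messages. The weight of a cycle $\zeta$ is
$$\mathcal K(\zeta)=\prod_{a\in\zeta}\frac{\partial\ln\hat u_{a\to j}}{\partial\ln u_{i\to a}},$$
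where $i$ precedes and $j$ follows $a$ in a chosen orientation. Each cycle is counted once.

We also need a reweighted density evolution. Let $h$ have any law on $[-L,L]$, and let $z$ be real. Start from $\hat u^{(0)}=1$. Let $u^{(k)}$ be the product of $e^{-2h}$ and $l-1$ independent copies of $\hat u^{(k)}$. To obtain $\hat u^{(k+1)}$, take $r-1$ independent copies of $u^{(k)}$, reweight their joint law by $g_+^z$, normalize, and evaluate $g_-/g_+$. Define
$$\psi(z)=\lim_{k\to\infty}\Big[\ln\mathbb Ee^{zF_v}+\frac lr\ln\mathbb Ee^{zF_c}-l\ln\mathbb Ee^{zF_e}\Big],\tag4$$
with the $F$'s evaluated on independent copies of $h$, $u^{(k)}$ and $\hat u^{(k+1)}$.

For a channel $W$ put $f(W)=\psi'(0)$ and $V(W)=\psi''(0)$. We will show that $\psi$ exists and is analytic on $(-1,2)$, and that
$$f=\mathbb EF_v+\frac lr\mathbb EF_c-l\,\mathbb EF_e,\qquad V=\operatorname{Var}F_v+\frac lr\operatorname{Var}F_c-l\operatorname{Var}F_e\tag5$$
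at the limit of ordinary ($z=0$) density evolution. Thus $f$ is the usual replica symmetric entropy.

## III. Main Results

There is a constant $r_0=r_0(R_0,L)$ such that the following theorems hold for all fixed degrees with $r\ge r_0$ and all $W\in\mathcal W_L$.

### A. The Free Energy of an Instance

Let $k_0=\lfloor n/(100r)\rfloor$. Let $\Xi$ be the sum of $\tau[A]$ over the sets $A$ whose connected components all have at most $k_0$ checks. Put $\kappa=1$ for odd $l$ and $\kappa=2$ for even $l$, when the checks sum to zero. Define
$$Z^{\rm pol}=\kappa\,2^{-m}\prod_i(1+e^{-2h_i})\;\Xi .$$
W.h.p. over $\Gamma$, $\ln\Xi$ has a geometrically convergent polymer expansion for every channel output (Section IV-B).

**Theorem 1.** *Suppose $f(W)>0$. There is $c_W>0$ such that w.h.p. over $\Gamma$,*
$$\mathbb E_h\big|Z^{\rm pol}/Z-1\big|\le e^{-c_Wn}.$$
*Moreover, in probability over the graph and the noise,*
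$$\ln Z=\ln Z^{\rm Bethe}+\ln\kappa+\sum_{\text{cycles }\zeta}\ln\big(1+\mathcal K(\zeta)\big)+O_{\mathbb P}(1/n),$$
*and the sum over cycles is $O_{\mathbb P}(1)$.*

*Remark.* Theorem 2 shows that $f=0$ is the MAP threshold. The conclusion fails beyond it: for $f<0$ we have $Z^{\rm pol}\to0$ in probability, while $Z\ge1$. As usual for polymer series [19], truncation at logarithmic order computes $Z$ to any inverse-polynomial relative accuracy in polynomial time.

### B. Finite-Length Scaling

Let $\mathcal N$ be the standard normal distribution function.

**Theorem 2.** *W.h.p. over $\Gamma$,*
$$P_e=\mathcal N\Big(f(W)\sqrt{n/V(W)}\Big)+O\Big(\frac{\ln n}{\sqrt n}\Big).$$
*The estimates are uniform in $W\in\mathcal W_L$, so $W$ may depend on $n$. If $V=0$, then $f\ne0$ and the argument is read as $\pm\infty$.*

*For the BSC with flip probability $p$, the function $f$ has a unique zero $p_*$ near the Shannon limit, and $f'(p_*)>0$. For $p=p_*+y/\sqrt n$,*
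$$P_e\to\mathcal N\big(y\,f'(p_*)/\sqrt{V(p_*)}\big)\quad\text{in probability}.$$

### C. Minimum Distance and Error Exponent

**Theorem 3.** *If $d$ is even and $d/n\to\delta\in(\delta_{\min},\frac12]$, then $n^{-1}\ln N_d\to w(\delta)$ in probability. The relative minimum distance converges in probability to $\delta_{\min}$.*

For $0\le\rho\le1$, let $\psi_\rho$ be the function (4) for the law of $h/(1+\rho)$.

**Theorem 4.** *Suppose $f(W)<0$.*

*(a) If $\psi_1'(1)\ge0$, then $\psi'_\rho(\rho)=0$ for some $\rho\in(0,1]$. For any such $\rho$, w.h.p. over $\Gamma$,*
$$\ln P_e=n\,\psi_\rho(\rho)+O(\ln n).$$

*(b) If $\psi_1'(1)<0$, then in probability*
$$\frac1n\ln P_e\to\max_{\delta_{\min}\le\delta\le1/2}\big[w(\delta)+\delta\ln\beta\big].$$

*Remark.* Part (a) is the finite-degree analogue of the sphere-packing exponent. Part (b) contains the analogues of the straight-line and expurgated exponents.

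## IV. Polymer Expansion

### A. Conventions and Good Graphs

The letters $c,C$ denote positive constants depending only on $(R_0,L)$. The letter $\varepsilon$ denotes a positive quantity, independent of $n$ and $W$, that tends to zero as $r\to\infty$. Their values change from line to line. In particular, a factor $e^{\varepsilon n}$ can be absorbed into $e^{-cn}$ once $r\ge r_0$. We take $n$ large compared with $r$, and constants in $O(\cdot)$ may depend on $r$.

Fix $\delta_1\in(0,\frac18)$ with $h_2(2\delta_1)<R_0\ln2$. Then $\delta_{\min}>2\delta_1$ by (2). Enlarging $L$, we may assume $e^{-2L}<\delta_1$. Put
$$\theta=\tanh L,\qquad b=\tfrac12\ln(1/\theta),\qquad\omega=\tfrac12(1-\theta^2),\qquad\eta=\tfrac13\omega R_0\ln2 .$$
Let $\delta_0>0$ be sufficiently small in terms of $(R_0,L)$. In particular, $\delta_0\le\min(\omega,\delta_1)/2$ and $h_2(\delta_0)<\eta/2$.

A word is *balanced* if its weight lies in $[\delta_0n,(1-\delta_0)n]$. There are at most $2e^{nh_2(\delta_0)}$ unbalanced words. A check is *$k$-cyclic* if it belongs to a connected set $B$ with $|B|\le k$ such that $\Gamma_B$ contains a cycle. We call $\Gamma$ *good* if:

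- **(G1)** $|\mathrm{odd}(A)|\ge r|A|/2$ whenever $|A|\le k_0$;
- **(G2)** every codeword other than $\pm\mathbf 1$ is balanced;
- **(G3)** for every $k$, at most $r^{3k}\ln n$ checks are $k$-cyclic.

**Lemma 5.** *W.h.p. $\Gamma$ is good. In addition:*

*(i) For $k\le k_0$ and $j\in\{1,2\}$, the expected number of connected sets of $k$ checks with at least $j$ independent cycles is at most $(15r^2)^k(6r^2k/n)^{j-1}$.*

*(ii) Let $x$ have even weight in $[\delta_1n,(1-\delta_1)n]$. Conditionally on $x\in\mathcal C$, the expected number of codewords of weight in $[1,\delta_0n]$ is $o(1)$.*

The proof is in Appendix A. We will often use three elementary counts:

- A check lies in at most $(elr)^k\le r^{3k}$ connected sets of size $k$.
- There are at most $e^{\varepsilon n}$ sets $A$ with $|A|\le k_0$.
- For $k>k_0$ there are at most $(100er)^k$ sets $A$ with $|A|\le k$.

### B. Polymer Representation

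A *polymer* is a connected set $\gamma$ of checks. Two polymers are compatible if their subgraphs are vertex-disjoint. Given activities $K(\gamma)$, let $\Xi_A(K)$ be the sum of $\prod K(\gamma)$ over all families of pairwise compatible polymers contained in $A$. Sums over $B$ always run over nonempty connected sets.

**Lemma 6.** *Let $b'\ge b/8$ and suppose $|K(\gamma)|\le e^{-b'r|\gamma|}$. Then*
$$\Xi_A(K)=\exp\sum_{B\subset A}\phi(B),\qquad|\phi(B)|\le e^{-b'r|B|/2}.$$
*The coefficient $\phi(B)$ is determined by the polymers inside $B$. It is analytic in their activities, and real when they are real.*

*Proof.* The Kotecký–Preiss theorem [20] states the following. Suppose $\mathsf d\ge0$ and, for every $\gamma$, the sum of $|K(\gamma')|e^{|\gamma'|+\mathsf d(\gamma')}$ over the polymers $\gamma'$ incompatible with $\gamma$ is at most $|\gamma|$. Then $\Xi_A\ne0$, and $\ln\Xi_A$ is a sum of analytic weights $\phi^T(X)$ over clusters $X$ of polymers in $A$. Moreover, the sum of $|\phi^T(X)|\exp\sum_{\gamma'\in X}\mathsf d(\gamma')$ over the clusters incompatible with $\gamma$ is at most $|\gamma|$.

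Take $\mathsf d(\gamma)=b'r|\gamma|/2$. The hypothesis holds because $r^2\sum_{k\ge1}r^{3k}e^{k-b'rk/2}\le1$. Let $\phi(B)$ collect the clusters with union $B$, and apply the bound with $\gamma$ a single check of $B$. ∎

The sum $\Xi$ corresponds to $K(\gamma)=\tau[\gamma]\mathbb 1(|\gamma|\le k_0)$. From now on $\phi(B)$ refers to these activities. On a good graph, (G1) allows $b'=b$, even for complex $\tau_i$ with $|\tau_i|\le\theta$. Therefore
$$\ln\Xi=\sum_B\phi(B),\qquad|\ln\Xi|\le\varepsilon n,\qquad\Big|\Xi-\sum_{|A|\le k_0}\tau[A]\Big|\le\sum_{k>k_0}(100er)^ke^{-brk}\le e^{-cn}.\tag6$$

The inequality in (G1) also holds for every finite check set of the infinite $(l,r)$-regular tree. There we use the same coefficients with no size cutoff. For a check $o$ of this tree, write
$$\langle\phi\rangle=\frac lr\sum_{B\ni o}\frac{\phi(B)}{|B|}.$$

**Lemma 7.** *Let $\varphi(B)$ be defined on $\Gamma$ and on the tree, with $|\varphi(B)|\le e^{-cr|B|}$. Suppose that for $|B|\le k_0$ it depends only on the isomorphism type of $\Gamma_B$. Then on a good graph $\sum_B\varphi(B)=n\langle\varphi\rangle+O(\ln n)$.*

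*Proof.* Write the sum as $\sum_a\sum_{B\ni a}\varphi(B)/|B|$. If $a$ is not $k$-cyclic, the covering map from the tree matches the connected $k$-sets through $o$ with those through $a$, preserving their type. By (G3), sizes $k\le k_0$ therefore contribute an error of at most $2\ln n\sum_kr^{6k}e^{-crk}$. Larger sizes contribute an exponentially small amount. ∎

### C. Comparison with the Bethe Free Energy

**Proposition 8.** *BP converges on every graph. On good graphs, for all channel outputs,*
$$\Big|\ln Z^{\rm pol}-\ln\kappa-\ln Z^{\rm Bethe}-\sum_\zeta\ln(1+\mathcal K(\zeta))\Big|\le D(\Gamma),\qquad\mathbb E_\Gamma D=O(1/n).$$
*The sum over cycles is $O_{\mathbb P}(1)$.*

*Proof.* Give check $a$ the weight $(1+y_ax[\{a\}])/2$, with complex $|y_a|\le e^{br/2}$. In the variables $T=(1-u)/(1+u)$ and $\hat T=(1-\hat u)/(1+\hat u)$, BP reads
$$\hat T_{a\to i}=y_a\prod_{j\in\partial a\setminus i}T_{j\to a},\qquad T_{i\to a}=\tanh\Big(h_i+\sum_{a'\in\partial i\setminus a}\operatorname{artanh}\hat T_{a'\to i}\Big).$$
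If all $|\hat T|\le e^{b-br/2}$, then all $|T|\le\sqrt\theta=e^{-b}$. So this polydisc is mapped into itself. Each output depends on fewer than $r^2$ inputs, with derivatives at most $Ce^{-br/2}$. The map is therefore a sup-norm contraction with constant $e^{-br/3}$, and its fixed point is analytic in $y$. Likewise $|\mathcal K(\zeta)|\le e^{-brk/3}$ for a cycle with $k$ checks.

Let $\Psi(y)$ be $\ln Z^{\rm Bethe}+\sum_\zeta\ln(1+\mathcal K(\zeta))$ minus its value at $y=0$. Explicitly,
$$\begin{aligned}\Psi={}&\sum_a\ln\Big(1+y_a\prod_jT_{j\to a}\Big)+\sum_i\ln\sum_\pm\frac{1\pm\tau_i}2\prod_a(1\pm\hat T_{a\to i})\\&-\sum_{(i,a)}\ln(1+T_{i\to a}\hat T_{a\to i})+\sum_\zeta\ln(1+\mathcal K(\zeta)).\end{aligned}$$
This function is analytic and bounded by $|\operatorname{supp}y|$. It is additive over the connected components of $\operatorname{supp}y$, so Möbius inversion gives
$$\Psi(\mathbf 1)=\sum_B\tilde\phi(B),\qquad\tilde\phi(B)=\sum_{A\subset B}(-1)^{|B\setminus A|}\Psi(\mathbf 1_A).$$
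Replacing $\mathbf 1_A$ by $v\mathbf 1_A$ gives a function of $v$ that vanishes to order $|B|$ at zero. By the Schwarz lemma,
$$|\tilde\phi(B)|\le2^{|B|}|B|e^{-br|B|/2}\le e^{-br|B|/3}.$$

The Bethe formula is exact on a tree. On a connected graph with a single cycle $\zeta$, the partition function is $Z^{\rm Bethe}(1+\mathcal K(\zeta))$ [2], [21]. Indeed, it is the trace of a positive $2\times2$ transfer matrix whose leading eigenvalue is $Z^{\rm Bethe}$. The ratio of the eigenvalues is the derivative of the induced projective map at its fixed point, which is $\mathcal K(\zeta)$.

Hence $\tilde\phi(B)=\phi(B)$ unless $B$ has two independent cycles or $|B|>k_0$. Let $D$ be the sum of $2e^{-br|B|/3}$ over these exceptional sets. Lemma 5(i) with $j=2$ gives $\mathbb E_\Gamma D=O(1/n)$. With $j=1$, it bounds the expected number of cycles with $k$ checks by $r^{5k}$, which proves the last claim. ∎

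### D. Fluctuations of the Polymer Free Energy

Put $J=\ln Z^{\rm pol}$ and $\psi^0(z)=\ln\mathbb E(1+e^{-2h})^z-z\bar H$.

**Proposition 9.** *Let the $h_i$ be i.i.d. with any law on $[-L,L]$. The limit (4) exists and extends analytically to $\Omega=\{-1<\operatorname{Re}z<2,\ |\operatorname{Im}z|<c\}$, and (5) holds. On good graphs, uniformly in $\Omega$ and in the law,*
$$|\psi-\psi^0|\le\varepsilon,\qquad\ln\mathbb Ee^{zJ}=n\psi(z)+O(\ln n).\tag7$$
*For $\rho\in[0,1]$, under the law reweighted by $e^{\rho J}$, the variable $J$ has mean $n\psi'(\rho)+O(\ln n)$ and variance $n\psi''(\rho)+O(\ln n)$. If $\psi''(\rho)\ge c$, its distribution function is within $O(n^{-1/2})$ of the normal one with the same mean and variance.*

*Proof.* We have $\mathbb Ee^{zJ}=\kappa^ze^{n\psi^0(z)}\mathbb E_z\Xi^z$. Here $\mathbb E_z$ is the product of the normalized complex measures with density proportional to $(1+e^{-2h})^z$. If the strip is narrow enough, each factor has total variation at most $e^{b/16}$.

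Expand $\Xi^z=\prod_B\big(1+(e^{z\phi(B)}-1)\big)$, and group the selected sets by the connected components of their union. Different components involve disjoint variables. Thus $\mathbb E_z\Xi^z$ is again a polymer partition function, with activities
$$K_z(U)=\mathbb E_z\sum_{\mathcal B:\ \bigcup\mathcal B=U}\ \prod_{B\in\mathcal B}(e^{z\phi(B)}-1).$$
Since $\sum_{B\in\mathcal B}|B|\ge|U|$,
$$|K_z(U)|\le e^{br|U|/16}\,e^{-br|U|/4}\prod_{B\subset U}\big(1+6e^{-br|B|/4}\big)\le e^{-br|U|/8}.$$
Lemma 6 gives coefficients $\phi_z(B)$, analytic in $z$. Lemma 7 then gives (7) for the function $\psi^0+\langle\phi_z\rangle$.

We now identify this function with (4). Attach $r$ trees of depth $k$ to a check $o$, and let $D_k^c$ be the decrease of $\ln\mathbb EZ^z$ when $o$ is deleted. Similarly, attach $r-1$ such trees to each check around a variable $i$, and let $D_k^v$ be the decrease when these $l$ checks are deleted. Uniformly in $\Omega$,
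$$D_k^c\to-z\ln2+\sum_{B\ni o}\phi_z(B),\qquad D_k^v\to-lz\ln2+\sum_{B:\ i\in\Gamma_B}\phi_z(B).$$
A subtree $\Gamma_B$ has $(r-1)|B|+1$ variables. By double counting, the last sum equals $\langle\phi_z\rangle+(l-l/r)\sum_{B\ni o}\phi_z(B)$. Consequently
$$\ln\mathbb E(1+e^{-2h})^z+D_k^v-(l-l/r)D_k^c\ \to\ \psi^0+\langle\phi_z\rangle .\tag8$$

An attached tree has partition function $Z^+(1+u)$, where $Z^+$ is the part with root $+1$. For real $z$, after reweighting by $(Z^+)^z$, the message $u$ has the law of $u^{(k)}$. So
$$D_k^c=\ln\mathbb Ee^{zF_c}-r\ln\mathbb E(1+u)^z,$$
$$D_k^v=\ln\mathbb Ee^{zF_v}+l\ln\mathbb Eg_+(u_1,\dots,u_{r-1})^z-l(r-1)\ln\mathbb E(1+u)^z-\ln\mathbb E(1+e^{-2h})^z.$$
Also $g_+(u_1,\dots,u_r)=g_+(u_1,\dots,u_{r-1})(1+u_r\hat u)$, which gives
$$\mathbb Ee^{zF_c}=\mathbb Eg_+(u_1,\dots,u_{r-1})^z\;\mathbb Ee^{zF_e}.$$
The left side of (8) is therefore the bracket in (4).

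Derivatives converge as well, by analyticity. The first derivative of the bracket at zero gives the formula for $f$. The second gives the variances in (5), plus covariances of the $F$'s with $\ln Z^+$ for each input message. For a $u$-input these covariances cancel, because $\mathbb E[F_c\mid u]-\mathbb E[F_e\mid u]$ is constant. For a $\hat u$-input, the contraction in Proposition 8 gives
$$\mathbb E[F_v\mid\hat u]-\mathbb E[F_e\mid\hat u]=O(e^{-brk/3}),$$
while $|\ln Z^+|=O(r^{2k})$. These covariances vanish in the limit, which proves (5).

Finally, Cauchy's estimates applied to (7) give the mean and variance. They also bound the third derivative of $\ln\mathbb Ee^{zJ}$ by $O(n)$ on a fixed disc around $\rho$. Esseen's smoothing inequality, with frequency cutoff $c\sqrt n$ for the standardized variable, gives the normal approximation. ∎

## V. Contribution of Large Polymers

### A. The Law of the Syndrome

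Given $t=(t_i)$, the noise vector $\sigma$ has law
$$P(\sigma)=\prod_i\frac{1+t_i\sigma_i}2=\prod_i(1+e^{-2h_i})^{-1}.$$
Let $P_S$ be the law of its syndrome $S(\sigma)=(\sigma[\{a\}])_a$. The syndrome lies in a set $\mathcal S$, which is $\{\pm1\}^m$ for odd $l$ and $\{s:\prod_as_a=1\}$ for even $l$.

Write $s_A=\prod_{a\in A}s_a$. Then $\tau[A]=s_At[A]$ at $s=S(\sigma)$. This defines $\Xi$ for every $s\in\{\pm1\}^m$, and Lemma 6 still applies. On good graphs $Q(s)=\kappa2^{-m}\Xi(s)$ is positive, and
$$Z=\frac{P_S(S(\sigma))}{P(\sigma)},\qquad e^J=Z^{\rm pol}=\frac{Q(S(\sigma))}{P(\sigma)}.\tag9$$

For a test function $\Phi(t,\sigma)=\sum_I\hat\Phi_t(I)\sigma_I$, where $\sigma_I=\prod_{i\in I}\sigma_i$, define the submultiplicative norm
$$\|\Phi\|=\sup_t\sum_I|\hat\Phi_t(I)|e^{b|I|/4}.$$

**Lemma 10.** *On a good graph, for $z\in[-1,1]$,*
$$\|\Xi^z\|\le e^{\varepsilon n},\qquad\sum_{s\in\mathcal S}Q(s)^{1+z}=\big(1+O(e^{-cn})\big)\sum_{s\in\mathcal S}P_S(s)Q(s)^z .$$

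*Proof.* Give a function $\sum_A\alpha_As_A$ the submultiplicative norm $\sum_A|\alpha_A|e^{br|A|/4}$. It dominates the previous norm because $|\mathrm{odd}(A)|\le r|A|$. The function $\phi(B)$ depends on $|B|$ syndrome bits, so its norm is at most $2^{|B|}e^{-br|B|/4}$. Hence $\ln\Xi$ has norm at most $\varepsilon n$, and $\Xi^z$ has norm at most $e^{\varepsilon n}$.

In particular, the coefficients of $\Xi^z$ with $|A|>k_0$ have total absolute value at most $e^{-cn}$. For $|A|\le k_0$ we have $\sum_sP_S(s)s_A=t[A]$. The sum $\sum_{s\in\mathcal S}Q(s)s_A$ has the same value, except that for even $l$ one adds the coefficient of $s_{A^c}$ in $\Xi$. That coefficient is at most $e^{-br(m-k_0)}$. Summing over $A$ and using $\Xi^z\ge e^{-\varepsilon n}$ completes the proof. ∎

### B. Probability Estimates on Graphs

Call $A$ *large* if $k_0<|A|<m-k_0$. Let $\Lambda(x)$ be the sum of $x[A]$ over the sets that are not large, so that $|\Lambda|\le e^{\varepsilon n}$. A family of words is *separated* if every nonempty product of its members is balanced.

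**Lemma 11.** *Let $x^1,\dots,x^q$ be separated, with $q\le4$. Then*
$$\sum_{\substack{A_1,\dots,A_q\\\text{some }A_j\text{ large}}}\Big|\mathbb E_\Gamma\prod_jx^j[A_j]\Big|\le e^{-cn},\qquad\mathbb P_\Gamma(x^1,\dots,x^q\in\mathcal C)\le2^{-qm}e^{\varepsilon n}.$$

*Proof.* Let $k=\max_j\min(|A_j|,m-|A_j|)$, attained at $j_0$. Choose $\lfloor\delta_0rk/2\rfloor$ disjoint pairs of check sockets, each with one socket in $A_{j_0}$ and one outside it.

Suppose a pair is attached to variables $i,i'$. Exchanging its two edges multiplies $\prod_jx^j[A_j]$ by $y_iy_{i'}$. Here $y$ is the product of those $x^j$ for which $A_j$ contains exactly one of the two sockets. This product includes $x^{j_0}$, so $y$ is balanced.

The matching law is invariant under all these exchanges. Averaging over them gives zero unless $y_i=y_{i'}$ for every pair. Expose the pairs in turn. At most $\delta_0nl/2$ sockets are used in total, so each pair has conditional probability at least $\delta_0/2$ that $y_i\ne y_{i'}$. The expectation is thus at most $2e^{-\delta_0^2rk/4}$ in absolute value.

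At most $16(100er)^{4k}$ tuples have a given $k>k_0$. Summing over $k$ proves the first bound. The second follows from (1), since only $e^{\varepsilon n}$ tuples remain. ∎

### C. The Collision Formula

Given $t$, let $\sigma^0,\sigma^1,\sigma^2$ be independent with law $P$, and put $x^j=\sigma^0\sigma^j$. For $k\in\{1,2\}$, let $\mathcal E_k$ be the event that $\sigma^0,\dots,\sigma^k$ are distinct and have the same syndrome. Define
$$\mathrm{Col}_k(\Phi)=\mathbb E\big[\Phi(t,\sigma^0);\,\mathcal E_k\big].$$
Unless $\Gamma$ appears as a subscript, expectations are taken with the graph fixed. We evaluate $Q$ at $S(\sigma^0)$.

First we record a crude bound. For every event $\mathcal F$ concerning $(t,\sigma^0,\dots,\sigma^k)$ that does not depend on $\Gamma$,
$$\mathbb E_\Gamma\big[\mathbb 1_{\rm good}\,2^{km}\,\mathbb P(\mathcal F\cap\mathcal E_k)\big]\le e^{\varepsilon n}\big(\mathbb P(\mathcal F)+2^{m-n}\big).\tag{10}$$
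Separated tuples $(x^1,\dots,x^k)$ are covered by Lemma 11. Otherwise (G2) forces two noise vectors to be opposite, and by symmetry we may assume $x^k=-\mathbf 1$. This has probability at most $2^{-n}$, even given $t$ and the preceding $x^j$, because the conditional means of the $\sigma_i^0$ are nonnegative. For $k=2$, the word $x^1$ is then a balanced codeword, and Lemma 11 supplies the remaining factor $2^{-m}e^{\varepsilon n}$.

Call $W\in\mathcal W_L$ *admissible* if $H(W)\ge\bar H-\eta$. By (7), $|f(W)-H(W)+\bar H|\le\varepsilon$. So the admissible channels include all those with $f\ge0$, and a range of channels with $f<0$.

**Proposition 12.** *Let $W$ be admissible. W.h.p. over $\Gamma$, for $k\in\{1,2\}$ and simultaneously for all $\Phi$,*
$$\big|\mathrm{Col}_k(\Phi)-\mathbb E[\Phi\,Q^k]\big|\le2^{-km}e^{-cn}\|\Phi\| .$$

*Proof. Step 1: differences of noise vectors have excess entropy.* Consider one coordinate. With probability $(1-t^2)/2\ge\omega$ we have $x^1=-1$. In that case $\sigma^0$, and hence $x^2$, is uniform. In the other case $x^2$ has at least the entropy of $\sigma^2$. Therefore
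$$H(x^1\mid t)\ge H(x^2\mid x^1,t)\ge H(W)+\omega\big(\ln2-H(W)\big)\ge\bar H+2\eta .$$
Let $\mathcal T$ be the event that $x^1,\dots,x^k$ are separated and
$$\mathbb P(x^j\mid t,x^1,\dots,x^{j-1})\le2^{-m}e^{-\eta n}\qquad(j\le k).\tag{11}$$
The logarithm of the left side is a sum of i.i.d. terms bounded by $C$. Each of $x^1$, $x^2$ and $x^1x^2$ has i.i.d. coordinates that equal $-1$ with probability in $[\omega,\frac12]$. Hoeffding's inequality gives $\mathbb P(\mathcal T^c)\le e^{-cn}$.

*Step 2: the main term.* We have
$$\mathbb E[\Lambda(x^j)\mid t,\sigma^0]=\sum_{|A|\le k_0}\big(\tau[A]+\tau[A^c]\big).$$
For even $l$, $\tau[A^c]=\tau[A]$. For odd $l$, $|\tau[A^c]|\le\theta^{0.99n}$. By (6) and conditional independence, on good graphs
$$\mathbb E\Big[\prod_{j\le k}\Lambda(x^j)\,\Big|\,t,\sigma^0\Big]=(2^mQ)^k+O(e^{-cn}).\tag{12}$$

*Step 3: cancellation.* Put
$$Y=2^{km}\mathbb 1(x^1,\dots,x^k\in\mathcal C)-\prod_{j\le k}\Lambda(x^j).$$
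By (1), this is the sum of $\prod_jx^j[A_j]$ over the tuples containing a large set. Fix $t$ and a set $I$ of variables. With primes denoting an independent copy given $t$,
$$\mathbb E_\Gamma\big(\mathbb E[\sigma^0_IY;\mathcal T\mid t]\big)^2\le\mathbb E\big[\,|\mathbb E_\Gamma YY'|\,;\mathcal T\cap\mathcal T'\mid t\big].\tag{13}$$

Starting from $x^1,\dots,x^k$, examine $x'^1,\dots,x'^k$ in order. Accept a word if the family stays separated, and reject it otherwise. Let $j$ be the number of rejections.

If $j=0$, Lemma 11 gives $|\mathbb E_\Gamma YY'|\le e^{-cn}$.

If $j\ge1$, use $|Y|\le2^{km}\mathbb 1(x^1,\dots,x^k\in\mathcal C)+e^{\varepsilon n}$, and likewise for $Y'$. Apply Lemma 11 to each tuple and to the final family of $2k-j$ words. This gives
$$\mathbb E_\Gamma|YY'|\le2^{jm}e^{\varepsilon n}.$$
A rejected word lies in a set of at most $16e^{nh_2(\delta_0)}$ words, determined by the earlier ones. By (11), the probability of $j$ rejections on $\mathcal T\cap\mathcal T'$ is at most
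$$2\big(16\,e^{nh_2(\delta_0)}\,2^{-m}e^{-\eta n}\big)^j .$$
The powers of $2^m$ cancel, and $h_2(\delta_0)<\eta/2$. Hence (13) is at most $e^{-cn}$.

*Step 4: all test functions at once.* Define
$$\Delta_I(t)=2^{km}\,\mathbb E\big[\sigma_I^0(\mathbb 1_{\mathcal E_k}-Q^k)\mid t\big].$$
On $\mathcal T$ the noise vectors are distinct, so $2^{km}\mathbb 1_{\mathcal E_k}-\prod_j\Lambda(x^j)=Y$. On $\mathcal T^c$ we use (10) and $|\Lambda|\le e^{\varepsilon n}$. Together with (12) and (13), this gives a constant $c_2=c_2(R_0,L)>0$ such that
$$\mathbb E_\Gamma\big[\mathbb 1_{\rm good}\,\mathbb E_t|\Delta_I|\big]\le e^{-c_2n}\qquad\text{for every }I.$$

Choose $\delta_2\in(0,\frac12)$ with $h_2(\delta_2)\le c_2/2$. By Markov's inequality, w.h.p.
$$\mathbb E_t\sum_{|I|\le\delta_2n}|\Delta_I|\le e^{-c_2n/4}.$$
For larger $I$, use $|\Delta_I|\le|\Delta_\emptyset|+e^{\varepsilon n}$ together with
$$\sum_{|I|>\delta_2n}|\hat\Phi_t(I)|\le e^{-b\delta_2n/4}\|\Phi\|.$$
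Summing $\hat\Phi_t(I)\Delta_I(t)$ over $I$ and averaging over $t$ proves the proposition. ∎

## VI. Analysis for LDPC Codes

Throughout this section, $\Gamma$ is good and satisfies Proposition 12 for the admissible channel in use. Write
$$P^{\ne}=P_S(S(\sigma))-P(\sigma)$$
for the total probability of the other noise vectors with the same syndrome. Then $\mathrm{Col}_1(\Phi)=\mathbb E[\Phi P^{\ne}]$. Proposition 12, Lemma 10 and (6) give, for admissible channels,
$$\mathbb E[Q^{\rho-1}P^{\ne}]=\big(1+O(e^{-cn})\big)\,\mathbb EQ^\rho\qquad(0\le\rho\le1).\tag{14}$$

### A. Proof of Theorem 1

Since $f>0$, the channel is admissible. Let $\mathcal G=\{J\ge nf/2\}$. Chernoff's bound and (7), with a small negative $z$, show that $\mathbb P(\mathcal G^c)$ is exponentially small.

Let $\tilde P(s)=\mathbb P(S(\sigma)=s,\ \mathcal G\mid t)$. Since $\tilde P(S(\sigma))\le P(\sigma)+P^{\ne}$, equation (9) gives
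$$\mathbb E_t\sum_{s\in\mathcal S}\frac{(\tilde P-Q)^2}Q\le\mathbb E[e^{-J};\mathcal G]+\mathbb E\frac{P^{\ne}}Q-2\,\mathbb P(\mathcal G)+\mathbb E_t\sum_{s\in\mathcal S}Q .$$
By (14) and Lemma 10, the right side is at most $e^{-nf/2}+2\mathbb P(\mathcal G^c)+O(e^{-cn})$.

The Cauchy–Schwarz inequality now shows that $\mathbb E_t\sum_s|\tilde P-Q|$ is exponentially small, and hence so is $\mathbb E_t\sum_s|P_S-Q|$. By (9), the latter bounds $\mathbb E|Z^{\rm pol}/Z-1|$. Proposition 8 gives the remaining statements. ∎

### B. Two Inequalities for the Decoder

For $\rho\in[0,1]$ put $h'=h/(1+\rho)$. Rescaling the fields does not change the decisions of the decoder. Let $W_\rho$ be the law of $h'$ after reweighting by $(1+e^{-2h'})^\rho$.

This is a symmetric channel. Indeed, the law of $h$ is $e^h$ times an even measure, the weight is $e^{-\rho h'}$ times an even function, and $h-\rho h'=h'$.

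From here on, $t$, $P$, $Q$ and $J$ are computed from the fields $h'$. Let $\Pi_\rho$ be the original noise law reweighted by $e^{\rho J}$. By (9), it is also $W_\rho^{\otimes n}$ reweighted by $Q^\rho$.

By (7) and Cauchy's estimates,
$$|\psi'_\rho(\rho)-H(W_\rho)+\bar H|\le\varepsilon,\qquad\psi''_\rho(\rho)\ge2\omega\Big(1-\frac{H(W_\rho)}{\ln2}\Big)-\varepsilon .\tag{15}$$
For the second bound, note that the variance of $\ln(1+e^{-2h'})$ given $t$ is $(1-t^2)h'^2\ge2\omega t^2$, and that $\mathbb Et^2\ge1-H(W_\rho)/\ln2$. In particular, $\psi_\rho''(\rho)\ge c$ whenever $H(W_\rho)\le\bar H+\eta$.

**Lemma 13.** *If $W_\rho$ is admissible, then w.h.p. over $\Gamma$,*
$$\mathbb E_{\Pi_\rho}[e^{-J};\text{error}]\le2,\qquad\mathbb E_{\Pi_\rho}[e^{J};\text{no error}]\le2 .$$

*Proof.* The decoder chooses a most probable noise vector with the observed syndrome. An error implies $P^{\ne}\ge P(\sigma)$, hence $e^{-J}\le P^{\ne}/Q$. The first bound follows from (14).

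For each $(t,s)$, the probabilities of correct decoding sum to at most one over the noise vectors with syndrome $s$. The second expectation is therefore at most $\mathbb E_t\sum_sQ(s)^{1+\rho}/\mathbb EQ^\rho$, computed under $W_\rho$. Lemma 10 bounds this ratio. ∎

### C. Proof of Theorem 2

For admissible $W$, Lemma 13 with $\rho=0$ gives
$$\mathbb P(J\ge\ln n)-\frac2n\le P_e\le\mathbb P(J>-\ln n)+\frac2n .$$
If $|H(W)-\bar H|\le\eta$, then $V\ge c$, and the claim follows from Proposition 9.

Otherwise $|f|\ge\eta/2$ and $0\le V\le C$, so the Gaussian term is exponentially close to $0$ or $1$. If $H(W)>\bar H+\eta$, Chebyshev's inequality gives $P_e=1-O(1/n)$. If $H(W)<\bar H-\eta$, erase outputs until the entropy is $\bar H-\eta$. This can only increase $P_e$, and the first case applies to the erased channel.

For the BSC, the bounds on $K_z$ in Proposition 9 remain valid when $p$ ranges over a small complex neighbourhood of the Shannon limit. There $|\tau_i|\le\theta$, and the single-site measures have total variation close to one. So $f$ and $V$ are analytic in $p$, and $|f(p)-h_2(p)+\bar H|\le\varepsilon$. Cauchy's estimate gives $f'>0$ near the Shannon limit, where $f$ changes sign. The scaling law follows by expanding $f$ at $p_*$. ∎

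### D. Proof of Theorem 4

*Part (a).* The function $\rho\mapsto\psi_\rho'(\rho)$ is continuous, because the polymer series converges uniformly. It equals $f<0$ at zero, so it has a root in $(0,1]$. At a root, (15) shows that $W_\rho$ is admissible and $\psi_\rho''(\rho)\ge c$. By a change of measure and (7),
$$P_e=e^{n\psi_\rho(\rho)+O(\ln n)}\;\mathbb E_{\Pi_\rho}[e^{-\rho J};\text{error}].$$
Since $e^{-\rho J}\le1+e^{-J}$, the last expectation is at most $3$.

Under $\Pi_\rho$, the variable $J$ has mean $O(\ln n)$ and variance of order $n$. Proposition 9 gives
$$\Pi_\rho(\ln n\le J\le2\ln n)\ge c\,\frac{\ln n}{\sqrt n}.$$
By Lemma 13, the part of this event with no error has probability at most $2/n$. The expectation is therefore at least $n^{-3}$, which proves (a).

*Part (b).* Let $E_*$ be the maximum in the statement. The union bound gives $P_e\le\sum_{d\ge1}N_d\beta^d$. By (2), Markov's inequality and Theorem 3, this is w.h.p. at most $e^{nE_*+o(n)}$.

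Suppose the maximum is attained at $\delta_{\min}$. Theorem 3 provides a codeword of weight $d=(\delta_{\min}+o(1))n$. By Cramér's theorem it is preferred to $\mathbf 1$ with probability $\beta^de^{-o(n)}$. This is the matching lower bound.

Suppose now that the maximum is not attained at $\delta_{\min}$. We work with the channel $W_1$. The coordinates of $x^1$ are then i.i.d., and equal $-1$ with probability $\beta/(1+\beta)$. By Theorem 3,
$$(1+\beta)^n\,\mathrm{Col}_1(1)=\sum_{d\ge1}N_d\beta^d\ge e^{nE_*-o(n)}.\tag{16}$$
Let $\mathbb M$ be the law of $(t,\sigma^0,\sigma^1)$ conditioned on $\mathcal E_1$. Let $P''$ be the total probability of the noise vectors, other than $\sigma^0$ and $\sigma^1$, that have their syndrome. We claim that
$$\mathbb M\big(P''<P(\sigma^0)\big)\to1 .\tag{17}$$

*Case 1: $W_1$ is admissible.* For small $z>0$, Lemma 10 and (9) give $\|e^{zJ}\|\le e^{(Cz+\varepsilon)n}$. By Proposition 12 and (7),
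$$\mathbb E_{\mathbb M}e^{zJ}\le e^{n(\psi_1(1+z)-\psi_1(1))+O(\ln n)}+e^{(Cz-c)n}.$$
Since $\psi_1'(1)<0$, this is exponentially small for a suitable $z$. Hence $\mathbb M(J\le-\ln n)\to1$. Proposition 12 with $k=2$ gives
$$\mathbb E_{\mathbb M}[P''/Q]=\mathrm{Col}_2(1/Q)/\mathrm{Col}_1(1)=1+o(1).$$
As $P(\sigma^0)=Qe^{-J}$, Markov's inequality gives (17).

*Case 2: $H(W_1)<\bar H-\eta$.* The maximum is interior, because $w'(\frac12)=0$ and $\beta<1$. By (19) in Appendix B,
$$E_*=\chi(\beta)\ge\ln(1+\beta)-\bar H-\varepsilon.$$
So (16) gives $\mathrm{Col}_1(1)\ge2^{-m}e^{-\varepsilon n}$. The event $\mathcal F=\{P(\sigma^0)<2^{-m}e^{\eta n/2}\}$ has probability at most $e^{-cn}$, by Hoeffding's inequality. By (10) and Markov's inequality, w.h.p.
$$\mathbb M(\mathcal F)\le e^{-cn},\qquad\mathbb E_{\mathbb M}P''=\mathrm{Col}_2(1)/\mathrm{Col}_1(1)\le2^{-m}e^{\varepsilon n}.$$
This proves (17) again.

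To conclude, condition on $x^1$. Then $\ln(P(\sigma^1)/P(\sigma^0))$ is a sum of independent, bounded, symmetric variables. So the event
$$\mathcal H=\mathcal E_1\cap\big\{P''<P(\sigma^0)\le P(\sigma^1)\le e^{n^{2/3}}P(\sigma^0)\big\}$$
has $\mathbb M$-probability at least $\frac12-o(1)$.

For given $(t,\sigma^0)$, at most one $\sigma^1$ realizes $\mathcal H$. When one does, the decoder errs with probability at least $\frac12$. The original noise law has density $(1+\beta)^nP(\sigma^0)$ with respect to $W_1^{\otimes n}$. Therefore
$$P_e\ge\tfrac12(1+\beta)^n\,\mathbb E_t\sum_{(\sigma^0,\sigma^1)\in\mathcal H}P(\sigma^0)^2\ge\tfrac12e^{-n^{2/3}}(1+\beta)^n\,\mathrm{Col}_1(1)\,\mathbb M(\mathcal H).$$
Together with (16), this completes the proof. ∎

## VII. Discussion

### A. Small Degrees

We have not optimized $r_0$, but optimization alone should not be expected to reach the $(3,6)$ ensemble. Section IV requires convergence for every syndrome, including the one in which all checks are satisfied. At small degrees one would need an expansion that converges only for typical noise. Formulas (4) and (5) are the natural candidates there, provided the relevant fixed point is unique and stable. We have not proved this.

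### B. Unbounded Log-Likelihood Ratios

On the unquantized Gaussian channel, rare regions of very reliable bits produce polymers with activity close to one. These regions would have to be summed exactly before expanding. Lemma 11 does not involve the channel and remains available.

### C. Iterative Decoding

Our error probabilities are those of MAP decoding. The scaling law conjectured in [7] for BP decoding on general channels concerns a different threshold, and our results do not settle it.

## Appendix A: Proof of Lemma 5

**Expansion and cycles.** Let $|A|=k\le k_0$, and put $y=rk/n\le1/100$. Expose the sockets of $A$ in turn. Call a socket a *repeat* if it meets a variable already seen. Each socket is a repeat with conditional probability at most $2y$. So $q$ or more repeats occur with probability at most $\binom{rk}q(2y)^q$.

Failure of (G1) at $A$ requires at least $rk/4$ repeats. The probability that (G1) fails is thus at most
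$$\sum_{k\le k_0}\Big[\frac{er}y(8ey)^{r/4}\Big]^k .$$
The bracket is at most $\frac12$, and it tends to zero for each fixed $k$. Hence the sum is $o(1)$.

A connected set with $q$ repeats has $q-k+1$ independent cycles. Taking $q=k+j-1$ and multiplying by $\binom mk$ gives (i). Markov's inequality then gives (G3) for $k\le k_0$. For larger $k$ the bound in (G3) exceeds $m$.

**Light codewords.** Let $x$ be as in (ii), or let $x=\mathbf 1$. Condition on the signs that $x$ induces on the check sockets. These signs determine whether $x\in\mathcal C$. Each nonempty sign class contains at least a fraction $\delta_1$ of the sockets, and the matching is uniform within each class.

Let $x'$ have weight $j\in[1,\delta_0n]$, and put $y=rj/n=lj/m$.

Suppose first that $y\le\delta_1^2/3$. If $x'\in\mathcal C$, its $lj$ minus sockets lie in some set of $\lfloor lj/2\rfloor$ checks. The expected number of such codewords is at most
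$$\binom nj\binom m{\lfloor lj/2\rfloor}\Big(\frac y{2\delta_1}\Big)^{lj}\le\Big[\frac{er}y\Big(\frac{ey}{2\delta_1^2}\Big)^{l/2}\Big]^j .$$
As before, the sum over $j$ is $o(1)$.

Suppose next that $y>\delta_1^2/3$. The density of minus signs of $x'$ is at most $\frac12$ in each class, and at least $\delta_1^2/(3r)$ in one of them. Replace these signs by independent ones with the same densities. Conditioning on the correct totals costs a factor of at most $(nl+1)^2$.

At least $\delta_1m/2$ checks have at least $\delta_1r/2$ sockets in the denser class. Each of them is satisfied with probability at most $(1+e^{-\delta_1^3/3})/2$. So $x'\in\mathcal C$ has probability at most $e^{-c_1n}$, where $c_1>0$ depends only on $R_0$ and $\delta_1$. Choosing $h_2(\delta_0)<c_1$ proves (ii).

The case $x=\mathbf 1$ excludes light codewords w.h.p. For even $r$, multiplication by the codeword $-\mathbf 1$ then excludes all other codewords of weight above $(1-\delta_0)n$. For odd $r$, these are excluded by (2), since $h_2(\delta_0)<\bar H$. This proves (G2). ∎

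## Appendix B: Proof of Theorem 3

By (1), $N_d=M_d+X_d$, where
$$M_d=2^{-m}\sum_{x\text{ of weight }d}\Lambda(x)$$
and $X_d$ is the corresponding sum over large sets.

**The main term.** For even $d$ we have $x[A^c]=x[A]$. So $M_d$ is twice the coefficient of $\lambda^d$ in
$$G(\lambda)=2^{-m}\sum_{|A|\le k_0}(1+\lambda)^{n-|\mathrm{odd}(A)|}(1-\lambda)^{|\mathrm{odd}(A)|}.$$
Apply (6) and Lemma 7 with all $\tau_i=(1-\lambda)/(1+\lambda)$. On good graphs, in a complex neighbourhood of $[\delta_1,2]$ that does not depend on $r$,
$$G(\lambda)=e^{n\chi(\lambda)+O(\ln n)},\qquad|\chi(\lambda)-\ln(1+\lambda)+\bar H|\le\varepsilon.\tag{18}$$
Both $\chi$ and the error term are analytic. It follows that $\delta(\lambda)=\lambda\chi'(\lambda)$ has positive derivative, and its range contains a neighbourhood of $[2\delta_1,\frac12]$.

Choose $\lambda$ with $\delta(\lambda)=d/n$, and extract the coefficient on the circle $\lambda e^{i\vartheta}$. Fix a small constant $\vartheta_0$.

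- For $|\vartheta|\ge\vartheta_0$, each term of $G$ has modulus at most $2^{-m}(1+\lambda)^ne^{-cn}$, because $|\mathrm{odd}(A)|\le n/100$. This arc is negligible.
- For $n^{-2/5}\le|\vartheta|\le\vartheta_0$, (18) gives $\operatorname{Re}\chi(\lambda e^{i\vartheta})\le\chi(\lambda)-c\vartheta^2$. This arc is also negligible.
- For $|\vartheta|\le n^{-2/5}$, the error term in (18) varies by $o(1)$, and the integral is asymptotically Gaussian.

Hence $M_d=\exp\big(n\chi(\lambda)-d\ln\lambda+O(\ln n)\big)$.

We identify the exponent by the standard Bethe calculation [22]. Apply Proposition 9 with $z=1$ to the constant field $e^{-2h}=\lambda$. At the BP fixed point $(u,\hat u)$,
$$\chi(\lambda)=\ln(1+\lambda\hat u^l)+\frac lr\ln g_+(u,\dots,u)-l\ln(1+u\hat u).$$
This expression is stationary in $(u,\hat u)$, so $\delta(\lambda)=u\hat u/(1+u\hat u)$. The check equation gives $u\,\frac{d}{du}\ln g_+(u,\dots,u)=r\delta$, so $u$ attains the infimum defining $w(\delta)$. Substituting $\lambda=u\hat u^{1-l}$ yields
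$$w(\delta(\lambda))=\chi(\lambda)-\delta(\lambda)\ln\lambda,\qquad w'(\delta(\lambda))=-\ln\lambda .\tag{19}$$
Thus $M_d=e^{nw(d/n)+O(\ln n)}$ on good graphs. Equations (18) and (19) also give $w(d/n)\ge h_2(d/n)-\bar H-\varepsilon$.

**The remainder.** Put $\mu=2^{-m}\binom nd$ and $Y(x)=2^m\mathbb 1(x\in\mathcal C)-\Lambda(x)$. Then $\mathbb E_\Gamma X_d^2$ equals $\mu^2$ times the average of $\mathbb E_\Gamma Y(x)Y(x')$ over independent uniform words $x,x'$ of weight $d$.

By Lemma 11, pairs with $xx'$ balanced contribute at most $\mu^2e^{-cn}$. The other pairs form a fraction at most $2e^{nh_2(\delta_0)}/\binom nd\le e^{-cn}$. For them, Lemma 11 gives
$$\mathbb E_\Gamma|Y(x)Y(x')|\le4^m\,\mathbb P_\Gamma(x,x'\in\mathcal C)+e^{\varepsilon n}.$$

If $xx'$ has weight above $(1-\delta_0)n$, then $d\ge(1-\delta_0)n/2$. The right side is at most $2^me^{\varepsilon n}$, and $2^me^{nh_2(\delta_0)}/\binom nd\le e^{-cn}$ when $\delta_0$ is small. These pairs also contribute at most $\mu^2e^{-cn}$.

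If $xx'$ has weight below $\delta_0n$, the first term counts pairs of codewords. By Lemma 5(ii), their expected number is at most $2\,\mathbb E_\Gamma N_d$. Altogether,
$$\mathbb E_\Gamma X_d^2\le\mu^2e^{-cn}+2\,\mathbb E_\Gamma N_d\le e^{2nw(d/n)-cn}+2(nl+1)e^{nw(d/n)}.$$

Since $w(\delta)>0$, Chebyshev's inequality gives $N_d=(1+o(1))M_d$ w.h.p. This proves the first statement, and shows that the relative minimum distance is at most $\delta_{\min}+o(1)$. The reverse inequality follows from (G2), (2) and the negativity of $w$ on $(0,\delta_{\min})$. ∎
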